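# Regularity without smallness for fully nonlinear equations of the fractional Hessian

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Yu proved that sufficiently small solutions of $F(D^\sigma u)=0$ are $C^{\sigma+\alpha}$ for every $\alpha<1$, if $F$ is uniformly elliptic and $C^1$. We remove the smallness assumption, for every $\sigma\in(0,2)$ and without convexity, in all dimensions $n\le 6$, and in every dimension when $\Lambda/\lambda\le 1+n/2$. In these cases solutions are classical even if $F$ is not differentiable. In all remaining cases, solutions of any size are $C^{\sigma+\alpha}$ outside a closed set of Hausdorff dimension at most $n-26/25$. This bound and the result for $n\le 6$ do not require uniform ellipticity.

## 1. Introduction

Let $n\ge2$ and $0<\sigma<2$. (For $n=1$ the equation below is equivalent to a linear one.) The fractional Hessian is
$$D^\sigma u(x)=\int_{\mathbb R^n}\delta u(x,y)K(y)\,dy,\qquad K(y)=\frac{y\otimes y}{|y|^{n+\sigma+2}},$$
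where $\delta u(x,y)=u(x+y)+u(x-y)-2u(x)$. Let $F$ be a function on the space $S^n$ of symmetric matrices. We study
$$F(D^\sigma u)=0\quad\text{in }B_1.\tag{1.1}$$
A *solution* is a viscosity solution that is continuous in $B_1$ and satisfies
$$\|u\|_*:=\|u\|_{L^\infty(B_1)}+\int_{\mathbb R^n}\frac{|u(y)|}{1+|y|^{n+\sigma}}\,dy<\infty .$$
As in [CS1], a test function touches $u$ in a neighbourhood of a point and is set equal to $u$ outside that neighbourhood. We call $F$ *uniformly elliptic* if $\lambda\operatorname{tr}P\le F(M+P)-F(M)\le\Lambda\operatorname{tr}P$ for all $P\ge0$, with $0<\lambda\le\Lambda$. Whenever we write $C^{\sigma+\alpha}$, we assume $\sigma+\alpha\notin\mathbb Z$.

### Previous results

**Theorem (Yu [Y1]).** *Let $F$ be uniformly elliptic and $C^1$, let $F(0)=0$, and let $DF$ have modulus of continuity $\omega$. For $\alpha\in(0,1)$ there are $\kappa,C>0$, depending on $n,\sigma,\alpha,\lambda,\Lambda,\omega$, such that every solution with $\|u\|_*\le\kappa$ satisfies*
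$$\|u\|_{C^{\sigma+\alpha}(B_{1/2})}\le C\|u\|_*.\tag{1.2}$$

This is a nonlocal version of Savin's theorem [Sa]. For solutions of arbitrary size, regularity beyond order $\sigma$ was, to my knowledge, known in the following situations.

- The order satisfies $\sigma<1+\bar\alpha$, where $\bar\alpha$ is the small exponent in the $C^{1,\bar\alpha}$ estimate of Caffarelli and Silvestre [CS1].
- The operator is convex or concave [CS3, Se].
- The ratio $\Lambda/\lambda$ is sufficiently close to $1$ [CS2, §6.4].

Integral bounds for $D^\sigma u$ itself are proved in [Y2, Ki]. Partial regularity is listed as an open problem in [Y1].

For second order equations, solutions are classical when $n=2$ by Nirenberg's theorem, and need not be when $n\ge5$ [NTV]. For $C^1$ operators the singular set has dimension at most $n-\varepsilon(n,\lambda,\Lambda)$ [ASS]; see [GH] for recent extensions.

### New results

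We replace uniform ellipticity by a weaker condition:

**(E)** $F$ is continuous, $F(0)=0$, and $F(M+P)>F(M)$ whenever $P$ is positive definite.

Some statements also use:

**(D)** $F$ is $C^1$, and $DF\neq0$ on $\{F=0\}$.

The operators in Yu's theorem satisfy both conditions.

**Theorem 1 (no smallness).** *Let $F$ satisfy (E), and assume that either*

*(a) $n\le6$, or*

*(b) $F$ is uniformly elliptic with $\Lambda/\lambda\le1+n/2$.*

*There is $\beta=\beta(n)\in(0,1)$ such that every solution of (1.1) satisfies (1.2) for $0<\alpha\le\beta$, with $C=C(n,\sigma,\alpha)$.*

*If $F$ also satisfies (D), then for every $\alpha\in(0,1)$ and every $L<\infty$, estimate (1.2) holds for all solutions with $\|u\|_*\le L$, with $C=C(n,\sigma,\alpha,F,L)$.*

**Theorem 2 (all dimensions).** *Let $F$ satisfy (E), and let $p=26/25$. For every solution of (1.1), the distribution $D^\sigma u$ satisfies*
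$$\|D^\sigma u\|_{W^{1,p}(B_{1/2})}\le C(n,\sigma)\|u\|_*.$$
*If $F$ also satisfies (D), there is a relatively closed set $\Sigma\subset B_1$ with*
$$\dim_{\mathcal H}\Sigma\le n-\tfrac{26}{25}$$
*such that $u\in C^{\sigma+\alpha}_{\rm loc}(B_1\setminus\Sigma)$ for every $\alpha\in(0,1)$. In particular, $\mathcal H^{n-1}(\Sigma)=0$.*

The small perturbation theorem itself also holds under weaker hypotheses.

**Theorem 3.** *Let $F$ satisfy (E) and be $C^1$ near $0$, with $DF(0)\ne0$. For $\alpha\in(0,1)$ there is $\kappa=\kappa(n,\sigma,\alpha,F)>0$ such that every solution with $\|u\|_*\le\kappa$ satisfies (1.2), with $C=C(n,\sigma,\alpha)$.*

For the operators in Yu's theorem, the constants in Theorems 1 and 3 depend on $F$ only through $\lambda,\Lambda,\omega$. Thus Theorem 3 contains Yu's theorem, and Theorem 1 allows $\kappa$ to be any finite number.

For given ellipticity constants, Theorem 1 omits only the finitely many dimensions $7\le n<2(\Lambda/\lambda-1)$. I do not know whether $\Sigma$ can be nonempty in those dimensions. For $n\le6$, Theorem 1 also covers degenerate equations such as $\lambda_k(D^\sigma u)=0$, where $\lambda_k$ is the $k$-th eigenvalue.

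### Method and attribution

Guillen and Schwab [GS] related $D^\sigma$ to the Hessian of a Riesz potential in their ABP estimate; see also [Ki]. We use this relation to convert (1.1), including its tail, into an exact second order equation. Its linearizations have the special form $I+\sigma A$, with $A\ge0$ and $\operatorname{tr}A=1$. Theorem 3 then follows from the known local perturbation argument.

The main new steps are two estimates for this class of equations.

For Theorem 1 we use a weighted inequality of Cordes type [Co, Ko]. Applied to each derivative of the solution separately, it covers all $\sigma<2$ only when $n\le3$. The symmetry of the third derivatives takes us to $n\le6$ (Lemma 4.2).

For Theorem 2 we prove a $W^{2,p}$ estimate with $p>1$ in every dimension, including those where the Cordes condition fails. We add the area formulas for upper and lower touching paraboloids and integrate over their opening. Related ideas are Šverák's truncated determinants [Šv] and the integral representation of the Burkholder function due to Baernstein and Montgomery-Smith; see [MTY].

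**Notation.** We write $M\cdot N=\operatorname{tr}(MN)$. Norms of matrices and tensors are Euclidean.

## 2. Reduction to a second order equation

### Normalizing the operator

By (E), the function $t\mapsto F(M-tI)$ is strictly decreasing and has a zero in $[\lambda_{\min}(M),\lambda_{\max}(M)]$. Call this zero $H(M)$. Then $H$ has the same sign as $F$, is nondecreasing, and satisfies $H(0)=0$ and $H(M+tI)=H(M)+t$. Consequently
$$\lambda_{\min}(M-M')\le H(M)-H(M')\le\lambda_{\max}(M-M').\tag{2.1}$$
So $H$ is Lipschitz, and almost everywhere
$$DH\in\mathcal A:=\{A\in S^n: A\ge0,\ \operatorname{tr}A=1\}.$$

In case (b), $DH$ lies almost everywhere in the compact convex set
$$\mathcal A':=\{A\in\mathcal A:\lambda_{\max}(A)\le(1+n/2)\lambda_{\min}(A)\}.$$
Indeed, $N=M-H(M)I$ and $N'=M'-H(M')I$ are zeros of $F$. Hence $\tilde A\cdot(N-N')=0$ for some $\lambda I\le\tilde A\le\Lambda I$. This says that $H(M)-H(M')=A\cdot(M-M')$ with $A=\tilde A/\operatorname{tr}\tilde A\in\mathcal A'$. Therefore $DH\cdot X\le\max_{A\in\mathcal A'}A\cdot X$ for all $X$, which proves the claim.

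If $F$ is $C^1$ near $N=M-H(M)I$ and $DF(N)\ne0$, then $DF(N)\ge0$ has positive trace. By the implicit function theorem, $H$ is $C^1$ near $M$ and
$$DH(M)=DF(N)/\operatorname{tr}DF(N).\tag{2.2}$$
For Yu's operators, (2.2) gives a modulus of continuity for $DH$ depending only on $n,\lambda,\Lambda,\omega$.

Define
$$\mathcal NM=(\operatorname{tr}M)I+\sigma M,\qquad G(M)=H(\mathcal NM)=\operatorname{tr}M+H(\sigma M).\tag{2.3}$$
By (2.1),
$$\mathcal P^-(M-M')\le G(M)-G(M')\le\mathcal P^+(M-M'),\tag{2.4}$$
where $\mathcal P^+(M)=\operatorname{tr}M+\sigma\lambda_{\max}(M)$ and $\mathcal P^-(M)=\operatorname{tr}M+\sigma\lambda_{\min}(M)$. In particular, $G$ is uniformly elliptic with constants $1$ and $3$, even when $F$ is degenerate.

### The potential

**Proposition 2.1.** *Let $F$ satisfy (E), let $u$ solve (1.1), and let $0<r<1$. There is $w\in C(\overline{B_r})$ with the following properties.*

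1. *$\|w\|_{L^\infty(B_r)}\le C(n,\sigma,r)\|u\|_*$, and $D^\sigma u=\mathcal ND^2w$ as distributions in $B_r$.*
2. *$G(D^2w)=0$ in $B_r$ in the viscosity sense.*
3. *If $U'\Subset U\subset B_r$ are balls and $w\in C^{2,\alpha}(\overline U)$, then*
$$\|u\|_{C^{\sigma+\alpha}(U')}\le C\big(\|w\|_{C^{2,\alpha}(U)}+\|u\|_*\big),\qquad C=C(n,\sigma,\alpha,r,U,U').$$

*Proof.* **(1)** Let
$$\Phi(y)=\frac{2\,|y|^{2-\sigma-n}}{\sigma(n+\sigma)(n+\sigma-2)}.$$
Direct differentiation gives $\mathcal ND^2\Phi=2K$ away from $0$. For $\varphi\in C_c^\infty(\mathbb R^n)$ it follows that
$$\mathcal ND^2(\Phi*\varphi)(x)=\tfrac12\int\Phi(y)\,\mathcal ND_y^2[\delta\varphi(x,y)]\,dy=D^\sigma\varphi(x).\tag{2.5}$$
Here we integrated by parts twice on $\{\varepsilon<|y|<R\}$; the boundary terms are $O(\varepsilon^{2-\sigma})+O(R^{-\sigma})$. By uniform approximation, $\mathcal ND^2(\Phi*\varphi)=D^\sigma\varphi$ as distributions for all $\varphi\in C_c(\mathbb R^n)$.

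Let $r'=(1+r)/2$, and take a cutoff $\eta\in C_c^\infty(B_1)$ equal to $1$ on $B_{r'}$. Put $u_1=\eta u$, $u_2=u-u_1$, and
$$w_1=\Phi*u_1,\qquad w_2(x)=\int\big[\Phi(z-x)-\Phi(z)+x\cdot\nabla\Phi(z)\big]u_2(z)\,dz\quad(x\in B_{r'}).$$
The function $w_1$ is continuous and bounded on $\mathbb R^n$ by $C\|u\|_*$. The bracket and all its $x$-derivatives are $O(|z|^{-n-\sigma})$ at infinity. Hence $w_2$ is smooth in $B_{r'}$, and each of its $C^k$ norms on a compact subset is at most $C\|u\|_*$. Moreover
$$\mathcal ND^2w_2(x)=2\int K(z-x)u_2(z)\,dz=D^\sigma u_2(x)=:E(x).$$
Thus $w=w_1+w_2$ satisfies (1).

**(2)** Let $v(x)=\sup_z\{u_1(z)-|x-z|^2/\varepsilon\}$. This function is semiconvex and has compact support, so $D^2v$ is a finite measure. Therefore
$$\int|\delta v(x,y)|\,dx\le C_\varepsilon\min(1,|y|^2).$$
The integral defining $D^\sigma v(x)$ thus converges absolutely for almost every $x$, and it represents the distribution $D^\sigma v$.

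Put $W=\Phi*v$. Then $D^2W=\Phi*D^2v$ is locally integrable. It is also bounded below, since $D^2v\ge-(2/\varepsilon)\mathbf 1_{\operatorname{supp}v}I$. So $W$ is semiconvex, and $\mathcal ND^2W=D^\sigma v$ almost everywhere by (2.5).

Let $x\in B_r$ be a point where $v$ is twice differentiable and $D^\sigma v(x)$ converges absolutely. Let $x^*$ attain the supremum defining $v(x)$. Then $|x-x^*|=O(\sqrt\varepsilon)$, so $x^*\in B_{r'}$ for small $\varepsilon$. Also
$$u_1(x^*+y)-u_1(x^*)\le v(x+y)-v(x)\quad\text{for all }y.$$
Hence a paraboloid touches $u$ from above at $x^*$, and $\delta u_1(x^*,y)\le\delta v(x,y)$.

Use this paraboloid as a test function in $B_\rho(x^*)$. Since $K\ge0$ and $H$ is nondecreasing, we obtain
$$H\Big(O(\rho^{2-\sigma})+\int_{|y|\ge\rho}\delta v(x,y)K(y)\,dy+E(x^*)\Big)\ge0 .$$
Let $\rho\to0$, and use (2.1) and the smoothness of $E$. This gives
$$G(D^2(W+w_2))=H(D^\sigma v+E)\ge-C\sqrt\varepsilon\quad\text{a.e. in }B_r,$$
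with $C$ independent of $\varepsilon$.

For a semiconvex function, such an inequality also holds in the viscosity sense, by Jensen's lemma [CIL, Lemma A.3]. As $\varepsilon\to0$, $W+w_2\to w$ uniformly in $B_r$. So $w$ is a subsolution. The same argument with inf-convolutions shows that it is a supersolution.

**(3)** Since $\Phi$ is a positive multiple of the Riesz kernel of order $2-\sigma$, we have $u_1=c(-\Delta)^{1-\sigma/2}w_1$ as distributions. Take $\zeta\in C_c^\infty(U)$ equal to $1$ near $\overline{U'}$.

The operator $(-\Delta)^{1-\sigma/2}$ is bounded from $C^{2,\alpha}(\mathbb R^n)$ to $C^{\sigma+\alpha}(\mathbb R^n)$ [Si, Propositions 2.5–2.7]. This controls the contribution of $\zeta w_1=\zeta(w-w_2)$. The contribution of $(1-\zeta)w_1$ is smooth in $U'$, and each of its derivatives there is bounded by $C\|w_1\|_\infty$. ∎

## 3. A perturbation lemma

Let $\mathcal G$ be the class of uniformly elliptic operators on $S^n$ that have constants $1,3$ and vanish at $0$. In this section $G$ is any member of $\mathcal G$. For $M\in S^n$ and $a>0$, put
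$$G_{M,a}(N)=\frac{G(M+aN)-G(M)}{a}.$$
This operator also belongs to $\mathcal G$.

We use the basic viscosity theory of [CC, CIL]: solvability and uniqueness for the Dirichlet problem in a ball, stability, the local maximum principle, interior Hölder and $C^{1,\gamma}$ estimates, and equicontinuity up to the boundary. These imply:

**(A)** If $G_j\in\mathcal G$ converge locally uniformly to $G$, and $G(D^2z)=0$ in $B_1$, then the solutions of $G_j(D^2y_j)=0$ in $B_{3/4}$ with boundary values $z$ converge uniformly to $z$.

Say that $G$ has property $\mathrm R(\beta,C_0)$ if, for all $M$ and $a$, every bounded viscosity solution of $G_{M,a}(D^2z)=0$ in $B_1$ satisfies
$$\|z\|_{C^{2,\beta}(B_{1/2})}\le C_0\|z\|_{L^\infty(B_1)}.$$
This property passes from $G$ to each $G_{M,a}$.

The next lemma is a form of the standard iteration of [CC, Sa, ASS]. We include the proof because the dependence of the constants matters.

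**Lemma 3.1.** *Given $0<\alpha<\beta\le1$ and $C_0$, there are $\delta,C_1>0$, depending only on $n,\alpha,\beta,C_0$, with the following property. Let $G,G^*\in\mathcal G$ and $0<R\le\infty$. Suppose that $G^*$ has $\mathrm R(\beta,C_0)$ and that $G-G^*$ is $\delta$-Lipschitz on $\{|M|\le R\}$. Then every bounded solution of $G(D^2w)=0$ in $B_1$ with $\|w\|_\infty\le R/C_1$ satisfies*
$$\|w\|_{C^{2,\alpha}(B_{1/2})}\le C_1\|w\|_\infty.$$

*Proof.* We first find $\rho,\delta\in(0,1/4)$ and $C_2$ for which the following holds.

*Claim.* Let $\hat G,\hat G^*\in\mathcal G$, where $\hat G^*$ has $\mathrm R(\beta,C_0)$ and $|\hat G(N)-\hat G^*(N)|\le\delta|N|$ for $|N|\le1/\delta$. If $\hat G(D^2z)=0$ and $|z|\le1$ in $B_1$, then there is a quadratic polynomial $Q$, with coefficients bounded by $C_2$, such that $\hat G(D^2Q)=0$ and $|z-Q|\le\rho^{2+\alpha}$ in $B_\rho$.

Consider any sequence $\hat G_j,\hat G_j^*,z_j$ satisfying these hypotheses with $\delta_j\to0$. Along a subsequence, both sequences of operators converge to the same $G_\infty\in\mathcal G$, and $z_j$ converges locally uniformly to a solution $z$ of $G_\infty(D^2z)=0$. Applying (A) to $\hat G_j^*$ gives $\|z\|_{C^{2,\beta}(B_{3/8})}\le C(n)C_0$.

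The Taylor polynomial $Q$ of $z$ at $0$ therefore satisfies $G_\infty(D^2Q)=0$ and $|z-Q|\le C(n)C_0\rho^{2+\beta}$ in $B_\rho$. Fix $\rho$, independently of the sequence, so that this bound is at most $\rho^{2+\alpha}/2$. By ellipticity there are $t_j\to0$ with $\hat G_j(D^2Q+t_jI)=0$. For large $j$, the polynomial $Q+t_j|x|^2/2$ has the required properties for $z_j$, with $C_2=C(n)C_0+1$. The claim follows by contradiction.

Now let $a=\|w\|_\infty>0$ and $Q_0=0$. We construct quadratic polynomials $Q_k$ with
$$G(D^2Q_k)=0,\qquad |w-Q_k|\le a\rho^{k(2+\alpha)}\ \text{ in }B_{\rho^k}.$$
Given $Q_k$, apply the claim to
$$z(x)=\frac{(w-Q_k)(\rho^kx)}{a\rho^{k(2+\alpha)}},\qquad \hat G=G_{D^2Q_k,\,a\rho^{k\alpha}},\qquad \hat G^*=G^*_{D^2Q_k,\,a\rho^{k\alpha}},$$
and set $Q_{k+1}(x)=Q_k(x)+a\rho^{k(2+\alpha)}Q(\rho^{-k}x)$. Summing a geometric series gives $|D^2Q_k|\le Ca$. So the claim applies at every step, provided $(C+1/\delta)a\le R$.

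The $Q_k$ converge to a pointwise $C^{2,\alpha}$ expansion of $w$ at $0$, with constant $Ca$. Applying this to $4w(x_0+x/2)$ for each $x_0\in B_{1/2}$ proves the lemma. ∎

**Corollary 3.2.** *Let $G\in\mathcal G$ be $C^1$ near $M_0$, with $G(M_0)=0$, and let $\alpha\in(0,1)$. There is $\kappa_0>0$, depending only on $n$, $\alpha$ and the local modulus of continuity of $DG$ at $M_0$, with the following property. Suppose that $G(D^2w)=0$ and $|w-Q|\le ar^2$ in $B_r(x_0)$, where $Q$ is quadratic, $D^2Q=M_0$ and $a\le\kappa_0$. Then*
$$\|r^{-2}(w-Q)(x_0+r\,\cdot)\|_{C^{2,\alpha}(B_{1/2})}\le C(n,\alpha)\,a.$$

*Proof.* Apply Lemma 3.1, with $\beta=1$, to $G_{M_0,1}$ and the linear operator $G^*(N)=DG(M_0)\cdot N$. ∎

*Proof of Theorem 3.* By (2.2), the operator (2.3) is $C^1$ near $0$. Take $w$ from Proposition 2.1 with $r=7/8$. Apply Corollary 3.2 with $Q=0$ on the balls $B_{1/8}(x_0)$, $x_0\in B_{3/4}$. For small $\|u\|_*$ this gives $\|w\|_{C^{2,\alpha}(B_{3/4})}\le C\|u\|_*$. Proposition 2.1(3) then gives (1.2). ∎

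## 4. Everywhere regularity

Set $\gamma_n=\dfrac{2n-1}{n+1}$. We begin with the weighted inequality of Cordes type.

**Lemma 4.1.** *For $v\in C_c^\infty(\mathbb R^n)$,*
$$\int|D^2v|^2|x|^{2-n}\,dx\le\gamma_n\int(\Delta v)^2|x|^{2-n}\,dx.$$

*Proof.* Write $v(r\theta)-v(0)=rf(t,\theta)$, with $t=\log r$ and $\theta\in\mathbb S^{n-1}$. In a polar orthonormal frame, the radial, mixed and tangential blocks of $rD^2v$ are
$$f_{tt}+f_t,\qquad\nabla_\theta f_t,\qquad\nabla^2_\theta f+(f+f_t)I_{n-1}.$$
Also $|x|^{2-n}dx=r^2\,dt\,d\theta$. Bochner's formula on the sphere gives
$$\int|\nabla_\theta^2f|^2\,d\theta=\int\big[(\Delta_\theta f)^2-(n-2)|\nabla_\theta f|^2\big]\,d\theta.$$
Hence both integrals in the lemma split into sums over an orthonormal basis of spherical harmonics.

Consider a component $g(t)Y(\theta)$ of degree $\ell$. Put $\nu=\ell(\ell+n-2)$ and $\mu=\nu-(n-1)$. Its contributions to the Hessian integral and the Laplacian integral are, respectively,
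$$X=\int_{\mathbb R}\big[(g''+g')^2+(2\nu+n-1)g'^2+\mu(\mu+n-2)g^2-2\mu gg'\big]dt,$$
$$Z=\int_{\mathbb R}(g''+ng'-\mu g)^2\,dt.$$

The functions $g'$ and $g''$ decay exponentially at both ends. So does $g$, unless $\ell=1$; in that case $g$ is bounded and $\mu=0$. Integration by parts therefore gives
$$Z=\int\big[g''^2+(n^2+2\mu)g'^2+\mu^2g^2\big]dt,\qquad X-Z=(n-2)\int\big[\mu g^2-(n-1)g'^2\big]dt.$$
If $\ell\le1$, then $\mu\le0$ and $X\le Z$. If $\ell\ge2$, then $\mu\ge n+1$ and $X-Z\le\frac{n-2}{n+1}Z$. Since $\gamma_n=1+\frac{n-2}{n+1}$, the lemma follows. ∎

The equation gives a pointwise inequality in the opposite direction.

**Lemma 4.2.** *Let $0\le\tau\le2$. Assume either that $n\le6$ and $A\in\mathcal A$, or that $A\in\mathcal A'$. Let $T$ be a fully symmetric 3-tensor such that*
$$\sum_{i,j}(I+\tau A)_{ij}T_{ijk}=0\quad\text{for all }k,$$
*and put $t_k=\sum_iT_{iik}$. Then $\gamma_n|t|^2\le\frac{55}{56}|T|^2$.*

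*Proof.* Rotate so that $A=\operatorname{diag}(a_i)$, and put $b_i=1+\tau a_i$. For each $k$ and every real $c$ we have $t_k=\sum_i(1-cb_i)T_{iik}$. By Cauchy–Schwarz,
$$t_k^2\le q_k\Big(T_{kkk}^2+3\sum_{i\ne k}T_{iik}^2\Big),\qquad q_k=\min_c\Big[(1-cb_k)^2+\frac13\sum_{i\ne k}(1-cb_i)^2\Big].$$
By the symmetry of $T$,
$$\sum_k\Big(T_{kkk}^2+3\sum_{i\ne k}T_{iik}^2\Big)\le|T|^2.$$
It therefore suffices to prove $\gamma_nq_k\le55/56$.

*Suppose $n\le6$.* Let $\hat b\in\mathbb R^{n+2}$ list the numbers $b_i$, with $b_k$ listed three times. Minimizing in $c$ gives
$$3q_k=n+2-\frac{(\sum_j\hat b_j)^2}{|\hat b|^2}.$$
As a function of $(a_i)$ in the unit simplex, $q_k$ has convex sublevel sets, since these have the form $\{c_0|\hat b|\le\sum_j\hat b_j\}$ with $c_0\ge0$. So its maximum is attained at a vertex. At a vertex, either three entries or one entry of $\hat b$ equal $1+\tau$, and the others equal $1$. Hence
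$$q_k\le\max\Big\{\frac{(n-1)\tau^2}{n-1+3(1+\tau)^2},\ \frac{(n+1)\tau^2}{3\big(n+1+(1+\tau)^2\big)}\Big\}.$$
Both expressions increase with $n$ and $\tau$. At $n=6$, $\tau=2$ they equal $5/8$ and $7/12$. Since $\gamma_n\le\gamma_6=11/7$, we get $\gamma_nq_k\le55/56$.

*Suppose $n\ge7$ and $A\in\mathcal A'$.* Put $h=1+n/2$ and $m=\min_ia_i$. We have $0\le a_k\le h/(h+n-1)=(n+2)/(3n)$, so $|a_k-1/n|\le1/3$.

From $\sum_i(a_i-m)(hm-a_i)\ge0$ we obtain
$$\sum_ia_i^2\le(1+h)m-nhm^2\le\frac{(1+h)^2}{4nh},$$
and therefore
$$\sum_i\Big(a_i-\frac1n\Big)^2\le\frac{(h-1)^2}{4nh}\le\frac18 .$$
Choose $c=(1+\tau/n)^{-1}$. Then $|1-cb_i|\le2|a_i-1/n|$, so
$$q_k\le\frac43\Big(\frac18+\frac29\Big)=\frac{25}{54}.$$
Since $\gamma_n<2$, we get $\gamma_nq_k<25/27<55/56$. ∎

**Lemma 4.3.** *There are $\beta\in(0,1)$ and $C_0$, depending only on $n$, such that every bounded $w\in C^\infty(B_1)$ with $\gamma_n|\nabla\Delta w|^2\le\frac{55}{56}|D^3w|^2$ satisfies*
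$$\|w\|_{C^{2,\beta}(B_{1/2})}\le C_0\|w\|_{L^\infty(B_1)}.$$

*Proof.* Let $B_{2r}(x_0)\Subset B_1$. Write $\|\cdot\|$ for the norm of $L^2(|x-x_0|^{2-n}dx)$, and put
$$J(r)=\int_{B_r(x_0)}|D^3w|^2|x-x_0|^{2-n}\,dx.$$
Let $\zeta\in C_c^\infty(B_{2r}(x_0))$ be a standard cutoff equal to $1$ on $B_r(x_0)$, and let $Q$ be any quadratic polynomial. Apply Lemma 4.1 to each $\partial_k(\zeta(w-Q))$ and sum over $k$. This gives
$$\|\zeta D^3w\|\le\sqrt{\gamma_n}\,\|\zeta\nabla\Delta w\|+C\|e\|\le\sqrt{55/56}\,\|\zeta D^3w\|+C\|e\|,$$
where
$$e=\mathbf 1_{B_{2r}(x_0)\setminus B_r(x_0)}\sum_{j=0}^2r^{j-3}|D^j(w-Q)|.$$
Absorbing the first term, we find
$$J(r)\le Cr^{2-n}\sum_{j=0}^2r^{2j-6}\int_{B_{2r}(x_0)\setminus B_r(x_0)}|D^j(w-Q)|^2.\tag{4.1}$$

We now use Widman's hole-filling argument. Choose $Q$ so that $D^j(w-Q)$ has mean zero on the annulus for $j=0,1,2$. Poincaré's inequality gives $J(r)\le C(J(2r)-J(r))$. Hence $J(r)\le2^{-2\beta}J(2r)$ for some $\beta=\beta(n)\in(0,1)$.

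Iterate this inequality, and then use (4.1) with $Q=0$. For $s\le r$ we get
$$s^{2-n}\int_{B_s(x_0)}|D^3w|^2\le J(s)\le C\Big(\frac sr\Big)^{2\beta}\sum_{j=0}^2r^{2j-4}\|D^jw\|^2_{L^\infty(B_{2r}(x_0))}.$$
By Morrey's growth lemma, whenever $B_{4r}(x_0)\Subset B_1$,
$$r^{2+\beta}[D^2w]_{C^\beta(B_r(x_0))}\le C\sum_{j=0}^2r^j\|D^jw\|_{L^\infty(B_{4r}(x_0))}.$$

In the weighted interior norms of [GT] on $B_{3/4}$, which are finite for $w$, this gives $[w]^*_{2,\beta}\le C|w|^*_2$. The interpolation inequality $|w|_2^*\le\varepsilon[w]^*_{2,\beta}+C_\varepsilon\|w\|_\infty$ [GT, Lemma 6.32] completes the proof. ∎

Smooth solutions are not available in advance for nonconvex equations. We pass to viscosity solutions by an interior continuity argument.

**Proposition 4.4.** *In cases (a) and (b), with $G$ given by (2.3), every bounded viscosity solution of $G(D^2w)=0$ in $B_1$ satisfies*
$$\|w\|_{C^{2,\beta}(B_{3/8})}\le C(n)\|w\|_{L^\infty(B_1)}.$$

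*Proof.* First suppose that $H$ is smooth. For $t\in[0,1]$ put
$$G^t(M)=\operatorname{tr}M+tH(\sigma M).$$
Then $G^t\in\mathcal G$, and $G^t-G^{t'}$ is $2|t-t'|$-Lipschitz.

Let $z$ be a smooth solution of $G^t_{M,a}(D^2z)=0$. Differentiating the equation shows that $T=D^3z$ satisfies the hypothesis of Lemma 4.2 at every point, with $\tau=t\sigma$. So $z$ satisfies the estimate of Lemma 4.3. Thus $G^t$ has $\mathrm R(\beta,C_0)$ as soon as all viscosity solutions of all the equations $G^t_{M,a}(D^2z)=0$ are smooth. This is the case for $t=0$.

Let $\delta$ be given by Lemma 3.1 for these $\beta,C_0$ and for $\alpha=\beta/2$. Suppose that $G^t$ has $\mathrm R(\beta,C_0)$ and that $|t'-t|\le\delta/2$. Apply Lemma 3.1 to $G^{t'}_{M,a}$ and $G^t_{M,a}$, with $R=\infty$. It shows that all solutions of $G^{t'}_{M,a}(D^2z)=0$ are locally $C^{2,\beta/2}$. By Schauder theory they are smooth. Hence $G^{t'}$ has $\mathrm R(\beta,C_0)$, with the same constants. Finitely many such steps reach $t=1$.

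For general $H$, mollify $H$ and subtract the value at $0$. The resulting functions $H_j$ converge uniformly to $H$. Their gradients lie in $\mathcal A$, and in $\mathcal A'$ in case (b), because these sets are convex. This and $H_j(0)=0$ are all that the argument above uses. So the operators $\operatorname{tr}M+H_j(\sigma M)$ have $\mathrm R(\beta,C_0)$, and (A) gives the result. ∎

*Proof of Theorem 1.* Take $w$ from Proposition 2.1 with $r=7/8$. By Proposition 4.4, scaling and covering,
$$\|w\|_{C^{2,\beta}(B_{3/4})}\le C(n,\sigma)\|u\|_*.$$
Proposition 2.1(3) gives the first assertion.

Now assume (D) and $\|u\|_*\le L$. By (2.2), $G$ is $C^1$. The constant $\kappa_0$ of Corollary 3.2 can therefore be chosen uniformly for $|M_0|\le CL$. For $x_0\in B_{2/3}$ and $r\le1/12$, the Taylor polynomial $Q$ of $w$ at $x_0$ satisfies
$$G(D^2Q)=0,\qquad |w-Q|\le C\|u\|_*r^{2+\beta}\ \text{ in }B_r(x_0).$$
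Fix such an $r$ with $CLr^\beta\le\kappa_0$. Corollary 3.2 gives
$$[D^2w]_{C^\alpha(B_{r/2}(x_0))}\le Cr^{\beta-\alpha}\|u\|_*.$$
Covering $B_{2/3}$ and applying Proposition 2.1(3) finishes the proof. ∎

## 5. Sobolev and partial regularity in every dimension

Throughout this section, $p=26/25$ and $G$ is given by (2.3). Define the cone
$$\mathcal C=\{M\in S^n:\mathcal P^-(M)\le0\le\mathcal P^+(M)\}.$$
Note that $\mathcal C=-\mathcal C$. Let
$$d(M)=\prod_i(1+\lambda_i(M))_+.$$
Thus $d(M)=\det(I+M)$ if $I+M\ge0$, and $d(M)=0$ otherwise.

**Lemma 5.1.** *There are $c,C>0$, depending only on $n$, such that for all $M\in\mathcal C$,*
$$|d(M)-1|\le C\min(1,|M|),\qquad|d(M)+d(-M)-2|\le C\min(1,|M|)^2,\tag{5.1}$$
$$\int_0^\infty\big[d(sM)+d(-sM)-2\big]\frac{ds}{s^{1+p}}\le-c|M|^p.\tag{5.2}$$

*Proof.* Let $0\ne M\in\mathcal C$. After a change of sign, $\operatorname{tr}M\ge0$. Then $0\le\operatorname{tr}M\le-\sigma\lambda_{\min}(M)$, which forces $\lambda_{\min}(M)<0$. Rescale so that $\lambda_{\min}(M)=-1$.

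The other $n-1$ eigenvalues are at least $-1$, and their sum is $b=1+\operatorname{tr}M\in[1,3]$. In particular $|M|\le C(n)$. Since $(1+x)_+\le e^x$, for $s>0$ we have
$$d(sM)\le(1-s)_+e^{bs},\qquad d(-sM)\le(1+s)e^{-bs}.$$
Thus $0\le d\le e^3$ on $\mathcal C$. Together with the Taylor expansion of the determinant at $I$, this proves (5.1).

By homogeneity, (5.2) follows if we show that
$$\Psi(b)=\int_0^\infty\big[(1-s)_+e^{bs}+(1+s)e^{-bs}-2\big]\frac{ds}{s^{1+p}}$$
has a negative upper bound on $[1,3]$. Since $\Psi$ is convex, it suffices to check the endpoints. We have $\Psi(1)<0$ because $(1\mp s)e^{\pm s}<1$ for $s>0$.

For $b=3$ and $0\le s\le1$, the bracket equals
$$2\sum_{j\ge1}\frac{3^{2j-1}(3-2j)}{(2j)!}s^{2j}\le3s^2-\frac94s^4-\frac{81}{40}s^6-\frac{243}{448}s^8,$$
since all omitted terms are nonpositive. For $s\ge1$ we have $(1+s)s^{-1-p}\le2$. Therefore
$$\begin{aligned}\Psi(3)&\le\frac3{2-p}-\frac9{4(4-p)}-\frac{81}{40(6-p)}-\frac{243}{448(8-p)}-\frac2p+\frac{2}{3e^3}\\&\le3.125-0.760-0.408-0.077-1.923+0.034<0.\qquad∎\end{aligned}$$

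**Lemma 5.2.** *If $z\in W^{2,2n}(B_1)$ and $D^2z\in\mathcal C$ almost everywhere, then*
$$\|D^2z\|_{L^p(B_{1/8})}\le C(n)\|z\|_{L^\infty(B_1)}.$$

*Proof.* We may assume $|z|\le1$. The function $z$ belongs to $C^1(\overline{B_1})$ and is twice differentiable almost everywhere. The maps $x\mapsto x\pm s\nabla z(x)$ lie in $W^{1,2n}$, so they send null sets to null sets and satisfy the area formula [MM].

Let $0<s<1/16$ and $y\in B_{1/2}$. The function $|x-y|^2/2\pm sz(x)$ is at most $s$ at $x=y$, and at least $1/8-s>s$ on $\partial B_1$. So it has an interior minimum point $x$. At that point $y=x\pm s\nabla z(x)$, and $I\pm sD^2z(x)\ge0$ if $z$ is twice differentiable there.

Fix $\chi\in C_c^\infty(B_{1/2})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/4}$. Put
$$d_\pm=d(\pm sD^2z),\qquad e_\pm(x)=\chi(x\pm s\nabla z(x))-\chi(x).$$
The area formula gives $\int\chi\le\int_{B_1}(\chi+e_\pm)d_\pm$. Adding the two inequalities,
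$$0\le\int_{B_1}\chi\,(d_++d_--2)+\int_{B_1}\big[(e_++e_-)+e_+(d_+-1)+e_-(d_--1)\big].$$

By Taylor's formula,
$$|e_\pm|\le C\min(1,s|\nabla z|),\qquad |e_++e_-|\le C\min(1,s|\nabla z|)^2.$$
By (5.1) and Young's inequality, for any $\varepsilon>0$ the last integrand is at most
$$\varepsilon\min(1,s|D^2z|)^2+C_\varepsilon\min(1,s|\nabla z|)^2.$$

Multiply by $s^{-1-p}$ and integrate over $0<s<1/16$. Since $d_++d_--2\ge-2$, extending the integration to $(0,\infty)$ costs only a constant. We have $\int_0^\infty\min(1,sa)^2s^{-1-p}\,ds=Ca^p$, which together with (5.1) also justifies Fubini's theorem. Thus (5.2) gives
$$c\int_{B_{1/4}}|D^2z|^p\le C+C\varepsilon\int_{B_1}|D^2z|^p+C_\varepsilon\int_{B_1}|\nabla z|^p.$$
Now use the interpolation inequality $\|\nabla z\|_{p}\le\varepsilon'\|D^2z\|_p+C_{\varepsilon'}\|z\|_p$ on $B_1$. After renaming $\varepsilon$, we obtain for every $\varepsilon>0$
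$$\int_{B_{1/4}}|D^2z|^p\le\varepsilon\int_{B_1}|D^2z|^p+C_\varepsilon .$$

It remains to absorb the first term on the right, which we do by L. Simon's covering argument. Applying the last inequality to $z(x_0+r\,\cdot)$ gives
$$r^{2p}\int_{B_{r/4}(x_0)}|D^2z|^p\le\varepsilon r^{2p}\int_{B_r(x_0)}|D^2z|^p+C_\varepsilon.$$
Let $\Theta<\infty$ be the supremum of the left side over all $(x_0,r)$ with $B_{2r}(x_0)\subset B_1$. Cover $B_r(x_0)$ by $N(n)$ balls $B_{r/8}(x_i)$ with $x_i\in B_r(x_0)$. Each pair $(x_i,r/2)$ is admissible, so
$$\Theta\le\varepsilon N2^{2p}\Theta+C_\varepsilon.$$
Choosing $\varepsilon$ small gives $\Theta\le C(n)$. Take $x_0=0$ and $r=1/2$. ∎

**Proposition 5.3.** *If $w_1,w_2$ are viscosity solutions of $G(D^2w)=0$ in $B_1$, then*
$$\|D^2(w_1-w_2)\|_{L^p(B_{1/16})}\le C(n)\|w_1-w_2\|_{L^\infty(B_1)}.$$

*Proof.* We approximate $v=w_1-w_2$ by functions to which Lemma 5.2 applies, using a double obstacle problem.

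Write $w^\varepsilon$ and $w_\varepsilon$ for the sup- and inf-convolutions over $\overline{B_{7/8}}$. Given $\eta>0$, put
$$\psi_1=(w_1)^\varepsilon-(w_2)_\varepsilon-\eta,\qquad\psi_2=(w_1)_\varepsilon-(w_2)^\varepsilon+\eta.$$
For small $\varepsilon$, these are Lipschitz functions on $\overline{B_{3/4}}$ with $\psi_1<\psi_2$ and $|\psi_i-v|\le2\eta$. The function $\psi_1$ is semiconvex and $\psi_2$ is semiconcave. So for some $L>0$ we have $\Delta\psi_1\ge-L$ and $\Delta\psi_2\le L$ as distributions.

Sup-convolutions of solutions are subsolutions at almost every point, and inf-convolutions are supersolutions at almost every point [CC, Theorem 5.1]. Hence (2.4) gives
$$\mathcal P^+(D^2\psi_1)\ge0\ge\mathcal P^-(D^2\psi_2)\quad\text{a.e. in }B_{3/4}.\tag{5.3}$$

Let $\theta_j(t)=\min(1,jt_+)$. By minimizing the associated convex functional, solve
$$\Delta z_j=L\theta_j(z_j-\psi_2)-L\theta_j(\psi_1-z_j),\qquad z_j\in\psi_1+W_0^{1,2}(B_{3/4}).$$
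Testing with $(\psi_1-1/j-z_j)_+$ and $(z_j-\psi_2-1/j)_+$ shows that
$$\psi_1-1/j\le z_j\le\psi_2+1/j.$$
Also $|\Delta z_j|\le L$. So a subsequence converges locally uniformly, and weakly in $W^{2,2n}_{\rm loc}$, to a function $z$ with $\psi_1\le z\le\psi_2$.

On the open set $\{z>\psi_1\}$ we have $\Delta z\ge0$, and hence $\mathcal P^+(D^2z)\ge0$, almost everywhere. At almost every point of $\{z=\psi_1\}$, both functions are twice differentiable and $D^2z\ge D^2\psi_1$. By (5.3), $\mathcal P^+(D^2z)\ge0$ there as well. Symmetrically, $\mathcal P^-(D^2z)\le0$ almost everywhere.

Thus $D^2z\in\mathcal C$ almost everywhere, and $|z-v|\le2\eta$. Lemma 5.2, applied in $B_{1/2}$, gives
$$\|D^2z\|_{L^p(B_{1/16})}\le C(\|v\|_\infty+2\eta).$$
Let $\eta\to0$ and use weak compactness in $L^p$. ∎

*Proof of Theorem 2.* Fix $r_0\in[7/8,1)$, and take $w$ from Proposition 2.1 in $B_{r_0}$.

By the interior $C^{1,\gamma}$ estimate [CC, Corollary 5.7], $|w(\cdot+h)-w|\le C|h|\,\|u\|_*$ locally in $B_{r_0}$. Apply Proposition 5.3, rescaled, to $w(\cdot+h)$ and $w$. It shows that the difference quotients of $w$ are locally bounded in $W^{2,p}$ by $C\|u\|_*$. Since $p>1$, we conclude that $w\in W^{3,p}_{\rm loc}(B_{r_0})$, with the same bound. The identity $D^\sigma u=\mathcal ND^2w$, with $r_0=7/8$, proves the first assertion.

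Now assume (D), so that $G$ is $C^1$. Fix $\varepsilon\in(0,1)$. Since $|D^3w|^p$ is locally integrable, the standard density theorem [EG, §2.4.3] shows that
$$\lim_{r\to0}r^{p-n-\varepsilon}\int_{B_r(x_0)}|D^3w|^p=0\tag{5.4}$$
for $\mathcal H^{n-p+\varepsilon}$-almost every $x_0\in B_{r_0}$. Fix such a point.

Let $Q_r$ be the quadratic polynomial for which $D^j(w-Q_r)$ has mean zero on $B_r(x_0)$ for $j=0,1,2$. Put
$$z_r(x)=r^{-2}(w-Q_r)(x_0+rx).$$
By (5.4) and Poincaré's inequality, $\|z_r\|_{W^{2,p}(B_1)}\le Cr^{\varepsilon/p}$ for small $r$. It follows that $|D^2Q_r-D^2Q_{r'}|\le Cr^{\varepsilon/p}$ for $r/2\le r'\le r$. Hence $D^2Q_r$ converges to some matrix $M_0$ as $r\to0$.

The functions $z_r$ solve $G(D^2z_r+D^2Q_r)=0$, and $G(D^2Q_r)$ is bounded. By the local maximum principle and the Hölder estimate [CC, Theorem 4.8 and Proposition 4.10], they are uniformly bounded and equicontinuous on $B_{1/2}$. Since they tend to $0$ in $L^p$, they tend to $0$ uniformly there. Stability gives $G(M_0)=0$.

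Let $\tilde Q_r$ have the same value and gradient at $x_0$ as $Q_r$, and have Hessian $M_0$. Then $|w-\tilde Q_r|=o(r^2)$ on $B_{r/2}(x_0)$. By Corollary 3.2, $w$ is $C^2$ in a neighbourhood $U$ of $x_0$.

Apply Corollary 3.2 again at each point of $U$, with the Taylor polynomial of $w$ at that point. This shows that $w\in C^{2,\alpha}_{\rm loc}(U)$ for every $\alpha<1$. By Proposition 2.1(3), $u\in C^{\sigma+\alpha}_{\rm loc}(U)$ for every $\alpha<1$.

Let $\Sigma$ be the set of points of $B_1$ that have no neighbourhood with this last property. It is relatively closed. We have shown that $\mathcal H^{n-p+\varepsilon}(\Sigma\cap B_{r_0})=0$ for all $r_0<1$ and all $\varepsilon\in(0,1)$. Hence $\dim_{\mathcal H}\Sigma\le n-p$. ∎
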